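\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{expl}{Example}

\def\Mod{{\rm Mod}} \def\Stab{{\rm Stab}} \def\ev{{\rm ev}}
\def\AA{\mathcal A} \def\FF{\mathcal F} \def\TT{\mathcal T}

\title{Transversals of arc stabilizers and automaticity of\\ graphs of mapping class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $G$ be the fundamental group of a finite graph of groups whose vertex groups have finite index in mapping class groups of marked surfaces, and whose edge groups have finite index in stabilizers of arc systems and are identified by homeomorphisms.
We prove that $G$ is automatic, and coset automatic with respect to each vertex group and each edge group.
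No acylindricity is assumed.
The proof rests on regular coset representatives for arc stabilizers with the following property: an elementary move is either absorbed by the representative, or crosses it as a single elementary move and leaves its length exactly unchanged.
We deduce the automaticity of a family of Artin groups built from the types $A$, $B$, $\tilde A$ and $\tilde C$.
\end{abstract}

\section{Introduction}\label{sec1}

A \emph{marked surface} is a compact oriented surface $\Sigma$, possibly disconnected, with a finite set of marked points which is the vertex set of some triangulation.
An \emph{arc} is an isotopy class of simple paths between marked points which is neither trivial nor parallel to a boundary segment.
We denote by $\Mod(\Sigma)$ the group of isotopy classes of homeomorphisms of $\Sigma$ preserving the set of marked points.
An \emph{arc system} is a list $\alpha=(a_1,\dots,a_m)$ of distinct arcs with disjoint interiors, each with an orientation, and $\Stab(\alpha)$ is the subgroup of $\Mod(\Sigma)$ fixing each oriented arc $a_i$.
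A finite index subgroup of $\Stab(\alpha)$ is called an \emph{arc subgroup}.
It acts by mapping classes on the surface $\Sigma_\alpha$ obtained by cutting $\Sigma$ along $\alpha$ and discarding the pieces which are triangles.
The parabolic subgroups of the braid groups and of the affine braid groups are arc subgroups.

A \emph{graph of mapping class groups} is a finite connected graph of groups such that:
\begin{itemize}
\item[(a)] each vertex group $G_v$ is a finite index subgroup of some $\Mod(\Sigma_v)$;
\item[(b)] for each edge $e$, with ends $v$ and $v'$, the two images of $G_e$ are arc subgroups, for arc systems $\alpha$ in $\Sigma_v$ and $\alpha'$ in $\Sigma_{v'}$;
\item[(c)] some homeomorphism of marked surfaces $(\Sigma_v)_\alpha\to(\Sigma_{v'})_{\alpha'}$ conjugates the two actions of $G_e$.
\end{itemize}
A condition such as (c) is necessary for our purpose, since the non-automatic group $BS(1,2)$ satisfies (a) and (b).

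Our main result is that the fundamental group of every graph of mapping class groups is automatic (see Theorem~\ref{thm6_1}).
In particular it satisfies a quadratic isoperimetric inequality and its word problem is solvable in quadratic time.
As an application we show that an Artin group is automatic if its presentation graph is chordal and its complete subgraphs define products of groups of types $A$ and $\tilde A$.
The types $B$ and $\tilde C$ are also allowed, under a compatibility condition (see Theorem~\ref{thm7_1}).

This work started from the paper of Antol\'in--Paris \cite{AP}.
They construct a regular transversal of minimal length for each parabolic subgroup of a Garside group, and they show that the projections on such a subgroup are fellow projections but are not bounded.
A basic use of transversals is to build normal forms in amalgams, and here an exact control is needed.
When a normal form $\theta_1\theta_2\cdots\theta_n$ is multiplied by a generator, an element of an edge group crosses $\theta_n$, then $\theta_{n-1}$, and so on.
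If each crossing may enlarge this element, or may change the length of $\theta_i$ by one, then the errors can accumulate.

The automaticity of graphs of groups was studied by Baumslag--Gersten--Shapiro--Short \cite{BGSS}, Shapiro \cite{Sha} and Hermiller--Holt--Rees--Susse \cite{HHRS}.
In \cite{HHRS} the first difficulty is handled by a hypothesis called limited crossover, which yields asynchronous structures.
The second is handled by assuming that each element of a vertex group has a geodesic expression made of a word in the edge group followed by a coset representative.
We do not know of generating sets of mapping class groups with this last property, and we dispense with geodesics.
We use the combing paths from Mosher's proof that mapping class groups are automatic \cite{Mos} (see also Hatcher \cite{Hat}), and we measure them with a new clock.
A flip which survives the combing does not change the reading of this clock at all (see Theorem~\ref{thm4_1}).

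The combing itself, and the comparison of neighbouring combings by squares and pentagons, are Mosher's.
His treatment of Dehn twist blocks suggested the third rule of our clock.
Disarlo--Parlier \cite{DP} proved that the combing defines a $1$-Lipschitz retraction, and the concatenation of coset representatives along the Bass--Serre tree follows \cite{HHRS}.
The new points are the clock, its exact invariance, and the resulting combination theorem.

Behind this work lies the question of whether all Artin groups are automatic.
The known cases include the spherical type (Charney \cite{Cha}), the sufficiently large type (Holt--Rees \cite{HR}) and the FC type (Huang--Osajda \cite{HO}).
They also include the amalgams of spherical and cyclic types of Haettel--Huang \cite{HH}, in which two subdiagrams of cyclic type are not allowed to commute.
We fall short of a general answer, and our method says nothing about the types $D$ and $E$.
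Moreover, our representatives are not claimed to be geodesic, so we obtain no result on growth series.

\section{Preliminaries}\label{sec2}

Let $G$ be a finitely generated group and let $H$ be a subgroup.
For a word $U$ we denote by $\ev(U)$ the element it represents and by $U(i)$ its prefix of length $i$, with $U(i)=U$ for large $i$.
The pair $(G,H)$ is \emph{strongly coset automatic} \cite{HoHu,HHRS} if there are a regular language $L$ over a finite generating set, representing every right coset of $H$, and a constant $K$, with the following property.
If $U,V\in L$ and $h\in H$ satisfy $d(\ev(U),h\,\ev(V))\le 1$, then $d(\ev(U(i)),h\,\ev(V(i)))\le K$ for all $i$.
For $H=\{1\}$ this means that $G$ is automatic \cite{Eps}.

Let $\FF$ be a connected graph.
A \emph{timed path} $\gamma$ in $\FF$ is a finite edge path in which finitely many symbols, called \emph{ticks}, are inserted at vertices.
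Its \emph{duration} $|\gamma|$ is the number of ticks.
We denote by $\gamma(k)$ the vertex at which the $k$-th tick occurs, where $\gamma(0)$ is the origin and $\gamma(k)$ is the end for $k>|\gamma|$.
The path is \emph{empty} if it has no edge and no tick.

Let $C\ge1$.
A timed path is \emph{$C$-dense} if it is empty, or if it has a tick and never has more than $C$ consecutive edges without a tick.
Two timed paths $\gamma,\gamma'$ with adjacent origins are \emph{$C$-matched} if $d(\gamma(k),\gamma'(k))\le C$ for all $k$ and one of the following holds:
\begin{itemize}
\item[(M1)] their ends are adjacent and $|\gamma|=|\gamma'|$;
\item[(M2)] their ends are equal and their durations differ by at most $C$.
\end{itemize}
The equality in (M1) is what makes the constants of the next lemma independent of $n$.

\begin{lem}\label{lem2_1}
Let $\gamma=\gamma_1\cdots\gamma_n$ and $\gamma'=\gamma'_1\cdots\gamma'_n$ be concatenations of $C$-dense paths, with adjacent origins.
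Assume that $\gamma_i$ and $\gamma_i'$ are $C$-matched when their origins are adjacent, and are equal when their origins are equal.
Then $\gamma$ and $\gamma'$ are $2C$-dense and $2C^2$-matched.
\end{lem}

\begin{proof}
Each non-empty factor has a tick, hence $\gamma$ and $\gamma'$ are $2C$-dense.
If all the pairs $\gamma_i,\gamma_i'$ satisfy (M1), then the $k$-th ticks of $\gamma$ and $\gamma'$ have the same rank in corresponding factors, and $\gamma,\gamma'$ are $C$-matched.

Otherwise, let $j$ be the first index where (M2) holds.
We have $|\gamma_i|=|\gamma_i'|$ for $i<j$ and $\gamma_i=\gamma_i'$ for $i>j$.
We may assume that $|\gamma_j'|=|\gamma_j|+c$ with $0\le c\le C$.
For $k\le|\gamma_1\cdots\gamma_j|$ we have $d(\gamma(k),\gamma'(k))\le C$, as before.
For larger $k$ we have $\gamma(k)=\gamma'(k+c)$, which is at distance at most $2Cc$ from $\gamma'(k)$.
\end{proof}

A \emph{timed retraction} of $\FF$ onto a full subgraph $Y$ is a family $(\gamma_x)$ of timed paths, indexed by the vertices of $\FF$, such that, for some $C$:
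\begin{itemize}
\item $\gamma_x$ goes from $x$ to a vertex of $Y$, is $C$-dense, and is empty if $x\in Y$;
\item $\gamma_x$ and $\gamma_{x'}$ are $C$-matched whenever $x$ and $x'$ are adjacent.
\end{itemize}

Suppose that $G$ acts \emph{geometrically} on $\FF$, that is, with finite vertex stabilizers and finitely many orbits of vertices and edges.
A \emph{$G$-automaton} is a directed graph with an action of $G$ having finitely many orbits of vertices (\emph{states}) and of edges (\emph{transitions}), and with the following equivariant data.
Each state lies over a vertex of $\FF$, and each transition is labelled by a timed path between the corresponding vertices.
The label of a directed path is the concatenation of the labels of its transitions.

A timed retraction is \emph{$(G,H)$-regular} if there are a $G$-automaton, a $G$-invariant set of start states, and a set of end states which is a finite union of $H$-orbits, such that the $\gamma_x$ are exactly the labels of the directed paths from start states to end states.
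This implies that $\gamma_{hx}=h\gamma_x$ for all $h\in H$.

\begin{prop}\label{prop2_2}
If $G$ acts geometrically on $\FF$ and $\FF$ has a $(G,H)$-regular timed retraction, then $(G,H)$ is strongly coset automatic.
\end{prop}

\begin{proof}
After subdividing transitions, we may assume that each label is empty, a tick, or an edge.
Fix a vertex $o$ of $\FF$.
Choose a finite set $Q$ of states which meets each $G$-orbit of states and each $H$-orbit of end states.

Consider $g\in G$ and a directed path from a start state over $go$ to an end state $p_0\in Q$.
Let $p_1,\dots,p_n$ be the states at which its tick transitions begin, numbered from the end, and let $p_{n+1}$ be its start state.
Write $p_j=h_jq_j$ with $h_j\in G$, $q_j\in Q$ and $h_0=1$, and form the word
\[
(h_0^{-1}h_1)\,(h_1^{-1}h_2)\cdots(h_n^{-1}h_{n+1})\,(h_{n+1}^{-1}g)\,.
\]
Let $L$ be the set of all words obtained in this way.
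By density their letters move $o$ a bounded distance, so they lie in a finite symmetric generating set.
Since any end state can be translated into $Q$ by $H$, the language $L$ represents every right coset.

A word $b_1\cdots b_{n+2}$ lies in $L$ if and only if there are $q_0,\dots,q_{n+1}\in Q$ such that:
\begin{itemize}
\item $q_0$ is an end state, and $q_{n+1}$ is a start state over $b_{n+2}o$;
\item for $1\le j\le n$ there is a directed path from $b_jq_j$ to $q_{j-1}$ whose only tick is its first transition;
\item there is a directed path without tick from $b_{n+1}q_{n+1}$ to $q_n$.
\end{itemize}
These conditions are checked by a non-deterministic finite automaton, so $L$ is regular.

If $U\in L$ represents $g$, then $\ev(U(i))o$ is at bounded distance from $\bar\gamma_{go}(i)$, where the bar denotes reversal.
Two dense matched paths have durations at bounded distance, hence their reversals also fellow travel synchronously.
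Now let $U,V\in L$ and $h\in H$ be such that $d(\ev(U),h\,\ev(V))\le1$.
The vertices $\ev(U)o$ and $h\,\ev(V)o$ are joined by a path of bounded length.
Applying the above to each edge of this path, and using $\gamma_{hx}=h\gamma_x$, we bound the distance between $\ev(U(i))o$ and $h\,\ev(V(i))o$.
This concludes the proof, since the orbit map is a quasi-isometry.
\end{proof}

Let $\Sigma$ be a marked surface.
We remove the marked points and choose a complete hyperbolic metric of finite area with geodesic boundary.
Arcs are then represented by geodesics, and a triangulation, viewed as a set of arcs, cuts $\Sigma$ into ideal triangles.
A \emph{side} of a triangulation is a triangle together with one of its three sides.
Each arc is obtained by gluing two sides, which are called \emph{partners}.
The number $M$ of sides depends only on $\Sigma$.

If the two sides of an arc lie in distinct triangles, then these triangles form a quadrilateral, and the \emph{flip} of the arc replaces it with the other diagonal.
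The \emph{flip graph} $\FF(\Sigma)$ has the triangulations as vertices and the flips as edges.
The following is classical.

\begin{thm}[see \cite{Hat,Mos,DP}]\label{thm2_3}
The graph $\FF(\Sigma)$ is connected and $\Mod(\Sigma)$ acts geometrically on it.
\end{thm}

For an arc system $\alpha$ we denote by $\FF_\alpha$ the full subgraph on the triangulations containing $\alpha$.
It is canonically isomorphic to $\FF(\Sigma_\alpha)$.
The group $\Stab(\alpha)$ has finitely many orbits on $\FF_\alpha$, because a triangulation contains only finitely many arc systems.

\section{Clock}\label{sec3}

In this section and the next we fix a marked surface $\Sigma$ and an oriented arc $a$, which may be a loop.
We define a timed path $\gamma^a_\tau$ from each triangulation $\tau$ to $\FF_a$, and we prove the following.

\begin{thm}\label{thm3_1}
There is a constant $C$, depending only on $\Sigma$, such that every $\gamma^a_\tau$ is $C$-dense.
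\end{thm}

We work in the universal cover of the component containing $a$, and we write $xy$ for the geodesic between two ideal points.
Fix a lift $\tilde a$ of $a$ and let $v$ be its origin.
Let $\tau$ be a triangulation which does not contain $a$.
Then $\tilde a$ starts in a triangle $D$ of the lift $\tilde\tau$, called the \emph{first triangle}.
It leaves $D$ through the edge opposite to $v$ and enters a triangle $D'$, whose third vertex we denote by $w$.
The image $s$ of this edge in $\Sigma$ is the \emph{first arc}, and the image of the side of $D'$ along it is the \emph{entry side}.

A \emph{step} consists in flipping $s$, which creates the image of $vw$.
The step is \emph{final} if $w$ is the end of $\tilde a$, that is, if it creates $a$.
Otherwise $\tilde a$ leaves $D'$ through an edge $pw$.
We then call $p$ the \emph{pivot} of the step, and we write $D=(v,p,q)$ and $D'=(p,q,w)$.
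The next first triangle is $(v,p,w)$.

\begin{lem}[Mosher \cite{Mos}]\label{lem3_2}
The first arc can always be flipped, and a final step is reached after finitely many steps.
\end{lem}

\begin{proof}
Suppose that $D$ and $D'$ have the same image.
Then this triangle is folded along $s$.
In the upper half-plane we may assume that $D=(0,1,\infty)$, $D'=(1,2,\infty)$, $v=0$, and that $z\mapsto z+1$ is a deck transformation.
The geodesic $\tilde a$ ends at a real number $x>1$, so it crosses its translate, which goes from $1$ to $x+1$.
This contradicts the simplicity of $a$.

Let $\Phi(\tau)$ be the number of crossings of $a$ with the arcs of $\tau$ other than the first one.
Consider a non-final step, and let $y=\tilde a\cap pw$.
A lift of $a$ which crosses $vw$ enters the triangle with vertices $v,y,w$ and is disjoint from $\tilde a$.
So it crosses $pw$ strictly between $y$ and $w$.
Hence the image of $vw$ crosses $a$ fewer times than the image of $pw$.
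The latter is the next first arc, so $\Phi$ decreases strictly.
\end{proof}

The resulting path is the \emph{combing} of $\tau$ along $a$.
It is empty if $a\in\tau$, and it only flips arcs which cross $a$.
A \emph{run} is a maximal sequence of consecutive non-final steps with the same pivot.

In a non-final step we identify the old triangle $(v,p,q)$ with the new triangle $(v,p,w)$, and the old triangle $(p,q,w)$ with the new triangle $(v,q,w)$, the vertices being taken in this order.
The other triangles of $\Sigma$ do not change.
This gives a bijection between the old sides and the new sides, called the \emph{transport}.
It preserves the cyclic order of the sides in each triangle.

The clock remembers a set of \emph{marked arcs} and a \emph{watched side}.
At the beginning nothing is marked or watched.
At the first step of each run we mark the image of $vq$, unless it is a boundary segment, and the entry side of this step becomes the watched side.
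The watched side is carried along by the transport, and an arc stays marked until it is flipped.

Before each step, including the final one, we insert one tick for each of the following conditions which holds.
\begin{itemize}
\item[(T1)] The step is the first one of the combing.
\item[(T2)] The arc about to be flipped is marked.
\item[(T3)] The entry side is the watched side.
\end{itemize}
These conditions are tested before the memory is updated for the step.
In particular they do not involve the pivot of the coming step.
The timed path so obtained is $\gamma^a_\tau$.
The construction only depends on the cyclic order of the ideal vertices, so $g\gamma^a_\tau=\gamma^{ga}_{g\tau}$ for all $g\in\Mod(\Sigma)$.

\begin{lem}\label{lem3_3}
Suppose that the steps $i,\dots,j$ form a run.
Let $u_i,\dots,u_{j+1}$ be the entry sides of the steps $i,\dots,j+1$, compared by means of the transport.
Then either the $u_k$ are pairwise distinct, or there is $m\le M$ such that $u_k=u_l$ if and only if $m$ divides $k-l$.
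\end{lem}

\begin{proof}
Let $p$ be the pivot of the run and let $(v,p,q_k)$ be the first triangle before step $k$, for $i\le k\le j+1$.
We modify the pairing of the sides at that time as follows.
We delete the two sides $pq_k$ and $vq_k$ of the first triangle, and we pair their partners with each other.
If $vq_k$ is on the boundary, we leave the partner of $pq_k$ unpaired.
Let $g_k$ be the resulting partial involution.

We claim that $g_{k+1}=g_k$ under the transport.
Write $q=q_k$ and $w=q_{k+1}$, and consider the quadrilateral flipped at step $k$.
Both $g_k$ and $g_{k+1}$ describe how its four outer edges $vp$, $vq$, $qw$, $pw$ and the sides of the other triangles are glued together.
In $g_k$ the edges $vq$, $qw$, $pw$ are represented by the sides $pq$, $qw$, $pw$ of $(p,q,w)$.
In $g_{k+1}$ they are represented by the sides $vq$, $qw$, $vw$ of $(v,q,w)$.
In both the edge $vp$ is represented by the side $vp$ of the first triangle.
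These sides correspond under the transport, which proves the claim.
We set $g=g_k$.

The side $pw$ of $(p,q,w)$ is $r(u_k)$, where $r$ rotates the sides of every triangle by one notch.
The direction of $r$ only depends on whether $p$ is to the left or to the right of $\tilde a$, so it is constant along the run.
The next entry side is glued to the edge $pw$, hence $u_{k+1}=g(r(u_k))$.
So the $u_k$ are consecutive terms of an orbit of an injective partial map on a set with $M$ elements, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3_1}]
A non-empty combing has a tick by (T1).
Suppose that there is no tick between step $i$ and step $j$.
By Lemma~\ref{lem3_3} and (T3), each run contains at most $M$ of the steps $i,\dots,j$.
It remains to bound the number of runs which begin at one of these steps.

Each such run determines an edge $vq$.
After its first step this edge lies outside the corner at $v$ of the first triangle, and these corners are nested, so the edges obtained from different runs are distinct.
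They all lie in the closed corner at $v$ of the first triangle of step $i$.
Their images are marked arcs or boundary segments, so by (T2) they are all still present at step $j$.
The interior of a corner embeds in $\Sigma$, so the edges inside it give distinct ends of arcs of a single triangulation.
Hence there are at most $M+2$ of these edges.
\end{proof}

\section{Projections}\label{sec4}

The following is the key result of the paper.

\begin{thm}\label{thm4_1}
There is a constant $C$, depending only on $\Sigma$, such that $\gamma^a_\tau$ and $\gamma^a_{\tau'}$ are $C$-matched whenever $\tau$ and $\tau'$ differ by a flip.
\end{thm}

If two combings pass through the same triangulation, then they coincide from there on, and we say that they \emph{merge}.
Their clocks may still have different memories.

\begin{lem}\label{lem4_2}
Suppose that two combings merge.
Then, on any initial portion of their common part, their numbers of ticks differ by at most $2M+2$.
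\end{lem}

\begin{proof}
The rule (T1) contributes at most $1$ to the difference.

After the first common step, the runs of the two combings begin at the same steps, so the same arcs get marked.
Thus the set of arcs which are marked for exactly one of the clocks never grows.
It loses an element each time (T2) holds for only one clock.
So (T2) contributes at most $M+1$.

If the first common step is final, then (T3) contributes at most $1$.
Otherwise this step belongs to a run of each combing, and these two runs share their last $l$ steps, for some $l\ge1$.
Once the next run has begun, the watched sides agree.
So (T3) can distinguish the clocks only before the first $l+1$ common steps.
If $l<M$, it contributes at most $M$.
If $l\ge M$, then two of the $l+1$ common entry sides coincide, hence Lemma~\ref{lem3_3} gives the same period $m$ for both runs.
After the first common step, each clock then ticks by (T3) exactly once every $m$ steps until the end of the run.
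In this case (T3) contributes at most $2\le M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4_1}]
The arcs common to $\tau$ and $\tau'$ cut $\Sigma$ into triangles and one quadrilateral $Q$, and $\tau,\tau'$ contain the two diagonals of $Q$.
The sides which are not along these diagonals are sides of the common regions, so we may regard them as belonging to both triangulations.
We call them \emph{common sides}.

If $a$ is a common arc, then both paths are empty and (M1) holds.
Suppose that $\tilde a$ starts in the interior of a lift of $Q$.
One diagonal of this lift does not contain $v$, and the first step of the corresponding combing flips it.
So the two combings merge after one step.

In the remaining case the two combings have the same first triangle.
We say that they are \emph{in phase} at given stages if:
\begin{itemize}
\item the two triangulations differ by a flip, do not contain $a$, and have the same first triangle;
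\item either both combings are at their beginning, or their last pivots are equal;
\item the marked arcs are the same, and are common arcs;
\item the watched side, if any, is the same common side.
\end{itemize}
They are in phase at the beginning.
Suppose that they are in phase at some stages, and denote again by $Q$ the quadrilateral in which they differ.
They have the same first arc $s$ and the same entry side, so they insert the same number of ticks before the next step.
We distinguish three cases.

\smallskip\noindent
\emph{Case 1: the region beyond $s$ is a common triangle.}
Both combings perform the same flip, away from the interior of $Q$.
Either the step is final for both and the ends are adjacent, or both have the same pivot, update their memories in the same way, and are again in phase.

\smallskip
In the other two cases $\tilde a$ passes from $D$ into a lift of $Q$.
Let $p_1,p_2,p_3,p_4$ be the vertices of this lift in cyclic order, where $D=(v,p_1,p_4)$.
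The image of $D$ and $Q$ are distinct regions, so the pentagon $(v,p_1,p_2,p_3,p_4)$ has embedded interior in $\Sigma$.
All the flips below take place in this pentagon.
We choose the notation so that $\tau$ contains $p_1p_3$ and $\tau'$ contains $p_2p_4$.

\smallskip\noindent
\emph{Case 2: $\tilde a$ leaves the pentagon through $p_2p_3$.}
Each combing flips $s$ and then its diagonal of $Q$.
After these two steps both have the diagonals $vp_2$ and $vp_3$, so they merge.

\smallskip\noindent
\emph{Case 3: $\tilde a$ leaves the pentagon through $p_1p_2$ or $p_3p_4$, or ends at $p_2$ or $p_3$.}
By symmetry we may assume that it leaves through $p_1p_2$ or ends at $p_2$.
The combing of $\tau'$ performs one step in the pentagon, which replaces $p_1p_4$ with $vp_2$.
The combing of $\tau$ performs two steps.
The first one replaces $p_1p_4$ with $vp_3$ and has pivot $p_1$, and the second one replaces $p_1p_3$ with $vp_2$.

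We claim that there is no tick between these two steps.
The arc $p_1p_3$ is not marked, since it is not a common arc and the first step can only mark $vp_4$.
The entry side of the second step is the side $p_1p_3$ of the triangle $(p_1,p_2,p_3)$.
It is fixed by the transport of the first step, and it is not a common side.
On the other hand, the watched side is the transport of a common side, whether or not it was changed at the first step.
So neither (T2) nor (T3) holds, which proves the claim.

If $\tilde a$ ends at $p_2$, then both combings are finished.
Their ends differ by a flip in $(v,p_2,p_3,p_4)$.

Otherwise the three steps have pivot $p_1$.
The new triangulations differ by a flip in $(v,p_2,p_3,p_4)$, and both have $(v,p_1,p_2)$ as first triangle.
If $p_1$ is a new pivot, then both clocks mark $vp_4$ and start watching the side $p_1p_4$ of $Q$.
If not, then neither does.
Finally, both transports send the sides $p_1p_2$, $p_2p_3$, $p_3p_4$, $p_4p_1$ of $Q$ to the sides $vp_2$, $p_2p_3$, $p_3p_4$, $p_4v$ of the new quadrilateral.
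Both send $(v,p_1,p_4)$ to $(v,p_1,p_2)$, and both fix the other triangles.
So the combings are again in phase.

\smallskip
If Case 2 never occurs, then the ticks of the two paths correspond bijectively, corresponding ticks occur at adjacent triangulations, and the ends are adjacent.
So the paths are $1$-matched and satisfy (M1).

If the combings merge, then they consist of portions whose ticks correspond in this way, followed by at most two steps each, followed by a common part.
By Lemma~\ref{lem4_2}, the readings of the two clocks at any point of the common part differ by a bounded amount.
This gives (M2).
By Theorem~\ref{thm3_1} it also bounds the distance between the $k$-th ticks for all $k$.
\end{proof}

\section{Regular language}\label{sec5}

Let $\alpha=(a_1,\dots,a_m)$ be an arc system.
We define $\gamma^\alpha_\tau$ by combing $\tau$ along $a_1$, then combing the result along $a_2$, and so on, with a fresh clock for each arc.

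\begin{thm}\label{thm5_1}
The family $(\gamma^\alpha_\tau)$ is a timed retraction of $\FF(\Sigma)$ onto $\FF_\alpha$.
It is $(G,H)$-regular for every finite index subgroup $G$ of $\Mod(\Sigma)$ and every finite index subgroup $H$ of $G\cap\Stab(\alpha)$.
\end{thm}

We use a single $\Mod(\Sigma)$-automaton $\AA(\Sigma)$ for all arc systems.
It has two kinds of states.
A \emph{resting state} is a pair $(\tau,\beta)$, where $\beta$ is an arc system contained in the triangulation $\tau$.
A \emph{working state} consists of such a pair, a corner $c$ of a triangle of $\tau$, and a memory.
The memory is either blank, or consists of a set of marked arcs of $\tau$, a watched side, and one of the two other corners of the triangle of $c$, which records the last pivot.
There are finitely many states over each triangulation.
The transitions are the following.
\begin{itemize}
\item[(1)] From a resting state, append to $\beta$ an oriented arc of $\tau$ which is not in $\beta$.
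\item[(2)] From a resting state, choose a corner $c$ and pass to the working state with blank memory.
\item[(3)] From a working state, flip the arc opposite to $c$, provided that it can be flipped and is not in $\beta$.
The new arc divides $c$ into two corners.
Choose one of them as the new corner.
This choice determines a pivot, and the memory is updated as in Section~\ref{sec3}.
\item[(4)] From a working state, perform the same flip, append to $\beta$ the new arc oriented away from $c$, and pass to the resulting resting state.
\end{itemize}
The transitions (1) and (2) have empty labels.
The label of a transition (3) or (4) consists of the ticks prescribed by (T1)--(T3), which are determined by the state, followed by the flip.

\begin{lem}\label{lem5_2}
There is a directed path in $\AA(\Sigma)$ from $(\tau,\emptyset)$ to a resting state with list $\alpha$, and every such path has label $\gamma^\alpha_\tau$.
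\end{lem}

\begin{proof}
The combing along $a_i$ does not flip $a_1,\dots,a_{i-1}$, since these arcs do not cross $a_i$.
So the successive combings give a directed path as required.

Conversely, consider the portion of such a path between the resting state with list $(a_1,\dots,a_{i-1})$ and the next resting state.
If it is a transition (1), then $a_i$ is already in the triangulation and the combing along $a_i$ is empty.
Otherwise it is a transition (2), followed by transitions (3), followed by a transition (4) which creates $a_i$.
The successive corners lift to nested corners at an ideal point $v$, and the last flip creates a lift $\tilde a_i$ starting at $v$ in the interior of all of them.
Hence each of these corners belongs to the first triangle for $a_i$, and the label of this portion is the timed combing along $a_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm5_1}]
The path $\gamma_\tau^\alpha$ ends in $\FF_\alpha$ and is empty if $\tau\in\FF_\alpha$.
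So the first assertion follows from Theorem~\ref{thm3_1}, Theorem~\ref{thm4_1} and Lemma~\ref{lem2_1}.
For the second one we apply Lemma~\ref{lem5_2}, with the states $(\tau,\emptyset)$ as start states and the states $(\tau,\alpha)$ as end states.
The latter form finitely many $H$-orbits, since $H$ has finite index in $\Stab(\alpha)$.
\end{proof}

\section{Graphs of groups}\label{sec6}

We can now prove our main result.

\begin{thm}\label{thm6_1}
Let $G$ be the fundamental group of a graph of mapping class groups.
Then $G$ is automatic.
More generally, $(G,H)$ is strongly coset automatic for every arc subgroup $H$ contained in a vertex group.
This includes the vertex groups and the edge groups.
\end{thm}

By the general theory of automatic groups \cite{Eps}, this implies the following.

\begin{corl}\label{corl6_2}
The group $G$ satisfies a quadratic isoperimetric inequality, and its word problem is solvable in quadratic time.
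\end{corl}

\begin{proof}[Proof of Theorem \ref{thm6_1}]
The trivial group is an arc subgroup, for an arc system which is a triangulation, and a vertex group is an arc subgroup, for the empty system.
So it suffices to treat the pair $(G,H)$.

Let $\TT$ be the Bass--Serre tree.
The graph $G\times_{G_v}\FF(\Sigma_v)$ has one component $\FF_z$ for each vertex $z=gG_v$ of $\TT$, and this component is a copy of $\FF(\Sigma_v)$.
Each edge $\varepsilon$ of $\TT$ at $z$ determines an arc system $\alpha(z,\varepsilon)$ in the corresponding copy of $\Sigma_v$.
It is well defined, since the edge groups fix their arc systems.
Let $Y(z,\varepsilon)\subset\FF_z$ be the subgraph of the triangulations containing it.
If $z'$ is the other end of $\varepsilon$, then condition (c) gives an isomorphism $Y(z,\varepsilon)\to Y(z',\varepsilon)$, and these isomorphisms form a $G$-invariant family.

Let $\FF$ be the disjoint union of the $\FF_z$, together with a \emph{connecting edge} from each vertex of each $Y(z,\varepsilon)$ to its image in $Y(z',\varepsilon)$.
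This graph is connected.
Each edge group has finitely many orbits on the corresponding subgraph, so $G$ acts geometrically on $\FF$.
In particular a vertex of $\FF$ lies in only finitely many $Y(z,\varepsilon)$.

Let $z_0$ be the vertex of $\TT$ given by the vertex group containing $H$, and let $\alpha$ be the arc system of $H$.
Let $x$ be a vertex of $\FF_z$.
We define $\gamma_x$ by induction on the distance from $z$ to $z_0$.
If $z=z_0$, then $\gamma_x=\gamma^\alpha_x$.
Otherwise, let $\varepsilon$ be the first edge of the geodesic from $z$ to $z_0$.
Then $\gamma_x$ consists of $\gamma_x^{\alpha(z,\varepsilon)}$, a tick, the connecting edge over $\varepsilon$, and the path already defined from the other end of this edge.

\smallskip
We first show that $(\gamma_x)$ is a timed retraction onto $\FF_\alpha\subset\FF_{z_0}$.
Each $\gamma_x$ is a concatenation of paths given by Theorem~\ref{thm5_1} and of paths made of a tick and a connecting edge.
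All these factors are dense with a uniform constant, since there are finitely many surfaces $\Sigma_v$.

Suppose that $x$ and $x'$ are adjacent in some $\FF_z$.
Then $\gamma_x$ and $\gamma_{x'}$ follow the same geodesic of $\TT$.
Corresponding factors inside a flip graph are matched or equal, by Theorem~\ref{thm5_1}.
Corresponding factors over an edge of $\TT$ satisfy (M1) or are equal, because $Y(z,\varepsilon)\to Y(z',\varepsilon)$ is an isomorphism of graphs.
By Lemma~\ref{lem2_1}, $\gamma_x$ and $\gamma_{x'}$ are matched, with a constant which does not depend on $z$.

Suppose that $x$ and $x'$ are joined by a connecting edge, where $x'$ is on the side of $z_0$.
Then $\gamma_x$ consists of a tick, this edge, and $\gamma_{x'}$.
So the two paths are matched and satisfy (M2).

\smallskip
We now show that $(\gamma_x)$ is $(G,H)$-regular.
Take a copy of $\AA(\Sigma_v)$ over each $\FF_z$.
We allow a state over $x\in\FF_z$ to carry a \emph{record}, which is an edge $\varepsilon$ at $z$ such that $x\in Y(z,\varepsilon)$.
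The transitions (1) and (2) keep the record, and the transitions (3) and (4) erase it.
From each resting state $(x,\alpha(z,\varepsilon))$ which does not carry the record $\varepsilon$ we add a transition, labelled by a tick and the connecting edge from $x$ to its image $x'$.
This transition leads to the state $(x',\emptyset)$ with record $\varepsilon$.

There are finitely many states and transitions over each vertex of $\FF$, so this is a $G$-automaton.
The start states are the states $(x,\emptyset)$ without record.
The end states are the resting states over $\FF_{z_0}$ with list $\alpha$, with or without record.
They form finitely many $H$-orbits.

Each $\gamma_x$ is the label of a directed path from a start state to an end state.
Conversely, consider such a directed path.
Suppose that it enters $\FF_z$ over $\varepsilon$ and then reaches, inside $\FF_z$, a resting state with list $\alpha(z,\varepsilon)$.
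By Lemma~\ref{lem5_2} the label of this portion is the combing of a vertex of $Y(z,\varepsilon)$, which is empty.
So the record is still $\varepsilon$, and the path cannot leave over $\varepsilon$.
Hence its image in $\TT$ has no backtracking, and is the geodesic to $z_0$.
By Lemma~\ref{lem5_2} again, its label is $\gamma_x$, where $x$ is its origin.

The theorem now follows from Proposition~\ref{prop2_2}.
\end{proof}

\section{Artin groups}\label{sec7}

Let $A$ be the Artin group of a Coxeter matrix $(m_{s,t})$ over a finite set $S$.
Its \emph{presentation graph} has vertex set $S$, with an edge between $s$ and $t$ when $m_{s,t}\ne\infty$.
A graph is \emph{chordal} if it has no induced cycle of length at least $4$.
We regard the Coxeter graph $B_n$ as having one special vertex, namely its end on the edge labelled $4$.
For $n=2$ this is either end, and $B_1$ is a single special vertex.
The special vertices of $\tilde C_n$ are its two ends, and $A_n$ and $\tilde A_n$ have none.

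\begin{thm}\label{thm7_1}
Suppose that the presentation graph of $A$ is chordal.
Suppose also that there is a subset $S_0\subset S$ with the following property.
For each maximal clique $X$, each component $Z$ of the Coxeter graph of $X$ is of type $A_n$, $B_n$, $\tilde A_n$ or $\tilde C_n$, and its set of special vertices is $Z\cap S_0$.
Then $A$ is automatic.
\end{thm}

If only the types $A_n$ and $\tilde A_n$ occur, then one takes $S_0=\emptyset$.

\begin{proof}
We associate a marked surface with each of the four types.
Some marked points are called poles.
\begin{itemize}
\item Type $A_n$: a disc with two poles on the boundary and $n+1$ interior marked points.
\item Type $B_n$: a disc with one pole on the boundary and $n+1$ interior marked points.
\item Type $\tilde A_n$, $n\ge2$: a sphere with two poles and $n+1$ other marked points.
\item Type $\tilde C_n$, $n\ge2$: a sphere with one pole and $n+2$ other marked points.
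\end{itemize}
The marked points other than the poles are joined by a chain of arcs $c_s$, one for each generator.
In type $\tilde A_n$ the chain is closed and separates the poles.
We send $s$ to the half twist along $c_s$ if $s\notin S_0$, and to its square if $s\in S_0$.
This identifies the Artin group with a finite index subgroup of the mapping class group (see Charney--Crisp \cite{CC}).
For a clique $X$ we denote by $\Sigma_X$ the disjoint union of the surfaces of its components.
Then $A_X$ has finite index in $\Mod(\Sigma_X)$.

Choose pairwise disjoint arcs $d_s$, $s\in X$, with ends at the poles, such that $d_s$ crosses $c_s$ once and crosses no other $c_t$.
When there are two poles, $d_s$ joins them.
In type $B_n$, the loop $d_s$ encloses the special end of the chain.

Let $Y\subset X$.
Cutting $\Sigma_X$ along the arcs $d_s$, $s\in X\setminus Y$, gives a copy of $\Sigma_Y$, with its arcs $c_t$, together with some discs having one interior marked point.
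Let $\alpha$ consist of these arcs $d_s$ and of triangulations of these discs.
Then $A_Y$ fixes each oriented arc of $\alpha$, and $(\Sigma_X)_\alpha$ is $A_Y$-equivariantly homeomorphic to $\Sigma_Y$.
The restriction $\Stab(\alpha)\to\Mod(\Sigma_Y)$ has finite kernel, since its kernel fixes a triangulation.
So $A_Y$ is an arc subgroup.

Since the presentation graph is chordal, its maximal cliques are the vertices of a tree in which the cliques containing any given generator span a subtree (Gavril \cite{Gav}).
Comparing presentations, we see that $A$ is the fundamental group of the tree of groups with vertex groups $A_X$ and edge groups $A_{X\cap X'}$.
By the above this is a graph of mapping class groups, and Theorem~\ref{thm6_1} applies.
\end{proof}

\begin{expl}
Let $X=\{s_1,s_2,s_3\}\cup\{t_1,t_2,t_3\}$ be of type $\tilde A_2\times\tilde A_2$.
Let $X'$ be of type $\tilde A_5$, with generators $s_1,s_2,x,t_1,t_2,y$ in cyclic order.
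We label by $\infty$ the four pairs formed by one of $s_3,t_3$ and one of $x,y$.
The resulting Artin group is automatic by Theorem~\ref{thm7_1}.
It is neither of FC type nor of sufficiently large type, and it has two commuting subdiagrams of cyclic type, so the results of \cite{HO,HR,HH} do not apply to it.
\end{expl}

\end{document}
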